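\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\lra}{\longrightarrow}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\mfI}{\mathfrak{I}}
\newcommand{\mfJ}{\mathfrak{J}}
\newcommand{\mfX}{\mathfrak{X}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\clH}[1]{\mathbf{H}(#1)}
\newcommand{\sbt}{{\scriptscriptstyle\bullet}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
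\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\row}{row}

\begin{document}

\title[Tor algebras and matrix factorizations]{Tor algebras of grade 3
  perfect ideals\\ and matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Christensen, Veliche, and Weyman found bounds and parity conditions
  on the parameters of a codimension $3$ Cohen--Macaulay local ring of
  class $\clH{p,q}$. We give a short proof that reads all of them off
  a single matrix factorization. We also shorten the proof of their
  theorem that each linkage class of grade $3$ perfect ideals in a
  regular local ring contains a complete intersection or a Golod
  ideal. Neither argument uses the classification of Tor algebras.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $R$ be a Cohen--Macaulay local ring of codimension $3$ with
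residue field $k$. Its completion has the form $Q/\mfI$, where
$(Q,\mfM)$ is a regular local ring and $\mfI \subseteq \mfM^2$ is a
grade $3$ perfect ideal. In the minimal free resolution
\begin{equation*}
  F_\sbt \ = \ 0 \lra Q^n \lra Q^{m+n-1} \lra Q^m \lra Q
\end{equation*}
of $Q/\mfI$, the rank $m$ is known as the \emph{first derivation} of
$R$, and $n$ is its \emph{type}.

Weyman \cite{W} and Avramov, Kustin, and Miller \cite{AKM} sorted the
algebras $\Tor^Q_\sbt(Q/\mfI,k)$ into classes $\mathbf{B}$,
$\mathbf{C}(3)$, $\mathbf{G}(r)$, $\clH{p,q}$, and $\mathbf{T}$.
Avramov \cite{A12} later obtained restrictions on the parameters and
asked which values are attained. For the family $\clH{p,q}$, whose
definition is recalled in \ref{ms}, Christensen, Veliche, and Weyman
\cite[Thm.~1.1]{CVW} proved the following.

\begin{thm}
  \label{thm:A}
  Suppose that $R$, as above, is of class $\clH{p,q}$. Then one has
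  $p \le m-1$ and $q \le n$, and each of the conditions
  \begin{equation*}
    (i) \ \ p = n+1 \qquad (ii) \ \ q = m-2 \qquad
    (iii) \ \ p = m-1 \ \text{ and } \ q = n
  \end{equation*}
  implies the other two. If they fail, then $p \le n-1$ and
  $q \le m-4$ hold; moreover, $p = n-1$ forces
  $q \equiv m-4 \pmod 2$, and $q = m-4$ forces $p \equiv n-1 \pmod 2$.
\end{thm}

The proof in \cite{CVW}, which is the only one we know of, determines
class by class how the Tor algebra changes under linkage. It then runs
two inductions, one for the bounds and one for the congruences, with
separate arguments for small $m$ and $n$. Its inputs include the
classification, the multiplication on the resolution of a linked ideal
\cite[Thm.~1.13]{AKM}, the fact that grade $3$ Gorenstein ideals have
an odd number of generators, and Avramov's results \cite[Thm.~3.1 and
Cor.~3.3]{A12}, which supply the equivalence of $(i)$--$(iii)$.

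The proof given here needs none of these, and it involves neither
linkage nor induction on $m$ and $n$. Set
\begin{equation*}
  c = n+1-p \qquad\text{and}\qquad d = m-2-q\:.
\end{equation*}
The theorem amounts to saying that $c$ and $d$ are both $0$ or both at
least $2$, and that $c+d$ is even if one of them is $2$. We show that
$c$ and $d$ are the ranks of the two cokernels of a reduced matrix
factorization of size $c+d$, and that these modules have trivial
determinant away from $V(\mfI)$. Rank $1$ is then impossible, and in
rank $2$ the determinant yields a nonsingular alternating matrix of
size $c+d$.

The tools are classical. The passage from a resolution with a homotopy
to a matrix factorization is due to Shamash \cite{S} and Eisenbud
\cite{E}. Herzog and K\"uhl \cite{HK} related codimension $2$ ideals
in Gorenstein rings to orientable maximal Cohen--Macaulay modules, and
the fact that such a module of rank $2$ over a hypersurface has an
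even number of generators goes back to their paper; see Beauville
\cite{Be} for the graded counterpart. Our contribution is to recognize
$c$ and $d$ as ranks of such modules.
\begin{equation*}
  \ast \ \ \ast \ \ \ast
\end{equation*}
The other principal result of \cite{CVW}, Theorem 1.2 there, concerns
linkage.

\begin{thm}
  \label{thm:B}
  If $Q$ is a regular local ring, then each linkage class of grade $3$
  perfect ideals in $Q$ has a member $\mfI$ for which the ring
  $Q/\mfI$ is complete intersection or Golod.
\end{thm}

For this theorem we keep the strategy of \cite{CVW}, which is to lower
the total Betti number; that a nonzero product in degree $2$ allows
one to do so was already used in \cite{AKM}. The simplification is
that the classification and the product formulas of
\cite[Thm.~1.13]{AKM} are replaced by the transpose of one homotopy.
We mention that Somasundaram \cite{So} has recently shown that Golod
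ideals can be reached in every height at least $2$ if one permits the
more general Gorenstein links.

Section \ref{sec:prelim} collects the background. Theorem \ref{thm:B}
is proved in Section \ref{sec:link} and Theorem \ref{thm:A} in Section
\ref{sec:H}; these two sections are independent, and in both we work
over an arbitrary noetherian local ring. Section \ref{sec:real} has
comments on sharpness and on the other classes.

\section{Products and homotopies}
\label{sec:prelim}

\noindent
From now on $(Q,\mfM,k)$ is any commutative noetherian local ring and
$\mfI \subseteq Q$ is a grade $3$ perfect ideal. We write $F_\sbt$ for
the minimal free resolution of $Q/\mfI$ and $1$, $m$, $m+n-1$, $n$ for
the ranks of $F_0,\ldots,F_3$. One has $m \ge 3$, with equality
precisely when $\mfI$ is complete intersection, that is, generated by
a regular sequence.

\begin{ipg}
  \label{ms}
  Buchsbaum and Eisenbud \cite[Prop.~1.3]{BE} equip $F_\sbt$ with an
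  associative, graded-commutative product that obeys the Leibniz rule
  and has $e^2=0$ for $e \in F_1$. Fix one. It induces the usual
  product on $\A_\sbt = F_\sbt \otimes_Q k = \Tor^Q_\sbt(Q/\mfI,k)$.

  The ideal $\mfI$ is of \emph{class $\clH{p,q}$} if $\A_1$, $\A_2$,
  and $\A_3$ have bases $\{\e_i\}$, $\{\f_i\}$, and $\{\g_i\}$ whose
  only nonzero products, up to graded commutativity, are
  \begin{equation}
    \label{eq:H}
    \e_{p+1}\e_i = \f_i \quad (1 \le i \le p) \qquad\text{and}\qquad
    \e_{p+1}\f_{p+j} = \g_j \quad (1 \le j \le q)\:.
  \end{equation}
  Thus class $\clH{0,0}$ means $\A_1\A_1 = 0 = \A_1\A_2$. The class of
  a ring $R$ as in the introduction is, by definition, that of the
  ideal $\mfI$ that defines its completion.
\end{ipg}

\begin{ipg}
  \label{regseq}
  Any three elements of $\A_1$ have lifts $e_1,e_2,e_3 \in F_1$ whose
  boundaries $x_i = \partial e_i$ form a regular sequence. Indeed, the
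  choice of $e_i$ lets $x_i$ range over a coset of $\mfM\mfI$. As
  $\mfI$ has grade $3$, the ideal $\mfM\mfI$ lies in no associated
  prime of $Q/(x_1,\ldots,x_{i-1})$, so by prime avoidance in the form
  \cite[Thm.~124]{K} the coset has an element outside all these
  primes.
\end{ipg}

\begin{ipg}
  \label{homotopy}
  Let $D_\sbt$ be any free resolution of $Q/\mfI$, let $x \in \mfI$,
  and let $\tau$ be a \emph{homotopy for $x$} on $D_\sbt$, that is, a
  map of degree $1$ with $\partial\tau + \tau\partial = x$. Then
  $\tau$ acts on $\HH_\sbt(D_\sbt \otimes_Q k) \cong \A_\sbt$ as
  multiplication by an element of $\A_1$.

  To see this, take a comparison map $\gamma\colon D_\sbt \to F_\sbt$
  and $e \in F_1$ with $\partial e = x$. Multiplication by $e$ is a
  homotopy for $x$ on $F_\sbt$, so $e\gamma - \gamma\tau$ is a cycle
  of degree $1$ in $\Hom_Q(D_\sbt,F_\sbt)$. The homology in that
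  degree is $\Ext_Q^{-1}(Q/\mfI,Q/\mfI) = 0$. Hence
  $e\gamma - \gamma\tau$ is a boundary and induces the zero map on
  $\HH_\sbt(D_\sbt \otimes_Q k)$.
\end{ipg}

\begin{ipg}
  \label{golod}
  If $Q$ is regular and $\mfI$ is of class $\clH{0,0}$, then $Q/\mfI$
  is Golod. For $\mfI \subseteq \mfM^2$ this is the standard
  description of Golod rings of codimension $3$; see
  \cite[1.4]{A12}. The inclusion is automatic: for distinct members
  $e,e'$ of a basis for $F_1$ one has $ee' \in \mfM F_2$, so
  $(\partial e)e' - (\partial e')e = \partial(ee')$ lies in
  $\mfM^2F_1$, and hence $\partial e \in \mfM^2$.
\end{ipg}

\section{Linkage: Ideals of least total Betti number}
\label{sec:link}

\noindent
Let $x_1,x_2,x_3$ be a regular sequence that generates an ideal
$\mfX \subsetneq \mfI$. The ideal $\mfJ = (\mfX : \mfI)$ is called a
\emph{direct link} of $\mfI$, and the \emph{linkage class} of $\mfI$
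consists of the ideals reached from $\mfI$ by finitely many direct
links.

\begin{ipg}
  \label{cone}
  We use the basic theorem of linkage; see Peskine and Szpiro
  \cite{PS} and, for general $Q$, Golod \cite{G}. The ideal $\mfJ$ is
  perfect of grade $3$, and $\mfI = (\mfX:\mfJ)$ holds. Further, let
  $K_\sbt$ be the Koszul complex on $x_1,x_2,x_3$, let
  $\alpha\colon K_\sbt \to F_\sbt$ lift the surjection
  $Q/\mfX \to Q/\mfI$, and let $C_\sbt$ be the mapping cone:
  \begin{equation*}
    C_i = F_i \oplus K_{i-1} \qquad\text{and}\qquad
    \partial(f,u) = (\partial f + \alpha(u), -\partial u)\:.
  \end{equation*}
  The dual complex $D_\sbt$, with $D_i = \Hom_Q(C_{4-i},Q)$ and
  transposed differentials, is then a free resolution of $Q/\mfJ$.
\end{ipg}

Write $\beta(\mfI) = \rank_k \A_\sbt = 2(m+n)$ for the \emph{total
  Betti number} of $\mfI$. In view of \ref{golod}, the next statement
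implies Theorem \ref{thm:B}.

\begin{thm}
  \label{thm:link}
  If $\mfI$ minimizes $\beta$ within its linkage class, then $\mfI$ is
  complete intersection or of class $\clH{0,0}$.
\end{thm}

\begin{proof}[\bf Proof]
  Assume that $\mfI$ is not complete intersection. Then
  $\beta(\mfI) \ge 10$ holds. Complete intersections have $\beta = 8$,
  so the linkage class contains none.

  Take linearly independent elements $\e_1,\e_2,\e_3$ in $\A_1$ and
  choose $e_i$ and $x_i$ as in \ref{regseq}. Apply \ref{cone} with
  $\alpha$ the morphism of differential graded algebras that sends the
  generators $\varepsilon_i$ of $K_1$ to the $e_i$. Set
  $\bar\alpha = \alpha \otimes_Q k$. The differential on
  $C_\sbt \otimes_Q k$ is $(f,u) \mapsto (\bar\alpha(u),0)$, and
  $\HH_i(D_\sbt \otimes_Q k)$ is dual to
  $\HH_{4-i}(C_\sbt \otimes_Q k)$, so one has
  \begin{equation*}
    \beta(\mfJ) \:=\: \beta(\mfI) + 8 - 2\rank_k \bar\alpha\:.
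  \end{equation*}
  Degrees $0$ and $1$ contribute $4$ to the rank of $\bar\alpha$. By
  minimality of $\beta(\mfI)$ it follows that $\bar\alpha$ vanishes in
  degrees $2$ and $3$, and that $\beta(\mfJ) = \beta(\mfI)$ holds. In
  particular, $\e_1\e_2 = 0$. As the elements $\e_i$ were arbitrary,
  we get $\A_1\A_1 = 0$.

  The ideal $\mfJ$ also minimizes $\beta$ and is not complete
  intersection, so by what was just proved, products of elements of
  degree $1$ vanish in its Tor algebra too. Since $\alpha$ is
  multiplicative, the formula
  \begin{equation*}
    \tau(f,u) \:=\: (e_1f, -\varepsilon_1u)
  \end{equation*}
  defines a homotopy for $x_1$ on $C_\sbt$. Its transpose is a
  homotopy for $x_1 \in \mfJ$ on $D_\sbt$, and by \ref{homotopy},
  applied to $\mfJ$, it induces the zero map
  $\HH_1(D_\sbt \otimes_Q k) \to \HH_2(D_\sbt \otimes_Q k)$. Dually,
  $\tau$ induces the zero map
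  \begin{equation*}
    \HH_2(C_\sbt \otimes_Q k) \lra \HH_3(C_\sbt \otimes_Q k)\:.
  \end{equation*}
  As $\bar\alpha$ vanishes in degrees $2$ and $3$, these spaces
  contain $\A_2$ and $\A_3$, respectively, and on $\A_2$ the map is
  multiplication by $\e_1$. Thus $\e_1\A_2 = 0$ holds, and since
  $\e_1$ can be any nonzero element of $\A_1$, we get $\A_1\A_2 = 0$.
\end{proof}

\section{Class H: Bounds and parity from a matrix factorization}
\label{sec:H}

\noindent
We deduce Theorem \ref{thm:A} from a statement about multiplication by
one element. It makes no assumption on the class of $\mfI$.

\begin{thm}
  \label{thm:cd}
  For a nonzero element $\e \in \A_1$ set
  \begin{equation*}
    c = n + 1 - \rank_k \e\A_1 \qquad\text{and}\qquad
    d = m - 2 - \rank_k \e\A_2\:.
  \end{equation*}
  Either $c = d = 0$ holds, or $c$ and $d$ are both at least $2$. If
  one of them equals $2$, then the other is even.
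\end{thm}

The proof has two steps: Lemma \ref{lem:construct} realizes $c$ and
$d$ as ranks, and Lemma \ref{lem:rank} deals with ranks at most $2$.

\begin{ipg}
  \label{setup}
  By \ref{regseq} we can lift $\e$ to $e \in F_1$ such that
  $x = \partial e$ is a nonzerodivisor. Set
  \begin{equation*}
    S = Q/(x) \qquad\text{and}\qquad U = \Spec S \setminus V(\mfI)\:.
  \end{equation*}
  The open set $U$ is nonempty, as $\mfI$ contains a nonzerodivisor on
  $S$. We call a finitely generated $S$-module \emph{orientable of
    rank $\rho$ on $U$} if the sheaf $\calL$ that it defines on $U$ is
  locally free of rank $\rho$ with $\bigwedge^\rho\calL \cong
  \calO_U$. The kernel of a surjection between two such sheaves is
  another one, of rank the difference of the ranks: the surjection
  splits locally, and determinants are multiplicative in short exact
  sequences.
\end{ipg}

\begin{ipg}
  \label{mf}
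  Following \cite{E}, a \emph{matrix factorization} of $x$ of
  \emph{size} $s$ is a pair $(\Phi,\Psi)$ of maps, in opposite
  directions, between two free $Q$-modules of rank $s$ with
  $\Phi\Psi = x$ and $\Psi\Phi = x$. Both maps are injective, and
  their cokernels are $S$-modules. The pair is \emph{reduced} if both
  matrices have all entries in $\mfM$.

  If $\Phi$ has a unit entry, then in suitable bases it is a block sum
  $(1) \oplus \Phi'$, and the two equations force
  $\Psi = (x) \oplus \Psi'$; likewise with the roles exchanged. So
  $(\Phi,\Psi)$ is the direct sum of $a$ copies of $(1,x)$, of $b$
  copies of $(x,1)$, and of a reduced factorization $(\varphi,\psi)$
  of size $s-a-b$. Here $a = \rank_k(\Phi \otimes_Q k)$ and
  $b = \rank_k(\Psi \otimes_Q k)$, and
  \begin{equation}
    \label{eq:split}
    \Coker\Phi \cong \Coker\varphi \oplus S^b \qquad\text{and}\qquad
    \Coker\Psi \cong \Coker\psi \oplus S^a\:.
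  \end{equation}
\end{ipg}

\begin{lem}
  \label{lem:construct}
  There is a reduced matrix factorization $(\varphi,\psi)$ of $x$ of
  size $c+d$ such that $\Coker\varphi$ and $\Coker\psi$ are orientable
  on $U$ of ranks $c$ and $d$, respectively. In particular, $c$ and
  $d$ are nonnegative.
\end{lem}

\begin{proof}[\bf Proof]
  Set $p = \rank_k \e\A_1$ and $q = \rank_k \e\A_2$. By the Leibniz
  rule and the equality $e^2=0$, the operator $\partial + e$ on
  $F_\sbt$ has square $x$. Its components
  \begin{alignat*}{2}
    \Phi&\colon F_0 \oplus F_2 \lra F_1 \oplus F_3\,, &\qquad
    \Phi(r,f) &= (re + \partial f,\, ef)\,,\\
    \Psi&\colon F_1 \oplus F_3 \lra F_0 \oplus F_2\,, &\qquad
    \Psi(v,g) &= (\partial v,\, ev + \partial g)
  \end{alignat*}
  therefore form a matrix factorization of size $m+n$. Modulo $\mfM$
  the differential vanishes, so $\Phi \otimes_Q k$ has rank $q+1$ and
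  $\Psi \otimes_Q k$ has rank $p$. The reduced part $(\varphi,\psi)$
  from \ref{mf} thus has size $m+n-p-q-1 = c+d$.

  We claim that there are exact sequences of $S$-modules
  \begin{gather}
    \label{eq:one}
    0 \lra \Coker\Psi \lra F_1 \otimes_Q S
    \xrightarrow{\ \partial\ } S \lra Q/\mfI \lra 0\:,\\
    \label{eq:two}
    0 \lra \Coker\Phi \xrightarrow{\ \Psi\ }
    (F_0 \oplus F_2) \otimes_Q S \lra \Coker\Psi \lra 0\:.
  \end{gather}
  The second one is exact because $\Psi$ is injective and
  $\Psi\Phi = x$. In the first one, the left-hand map is induced by
  $(r,f) \mapsto re + \partial f$; it is well defined, as $\Psi(v,g)$
  goes to $xv$. An element $v \in F_1$ has $\partial v = rx$ if and
  only if $v - re$ lies in $\partial F_2$, which gives exactness at
  $F_1 \otimes_Q S$. For injectivity, suppose that
  $re + \partial f = xv$ holds. Applying $\partial$ and canceling $x$
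  one gets $r = \partial v$. Now one has
  $\partial(ev) = xv - re = \partial f$, so $f = ev + \partial g$ for
  some $g \in F_3$; that is, $(r,f) = \Psi(v,g)$. This proves the
  claim.

  The module $Q/\mfI$ vanishes on $U$, so by \ref{setup} and
  \eqref{eq:one} the module $\Coker\Psi$ is orientable of rank $m-1$
  on $U$. By \eqref{eq:two} the module $\Coker\Phi$ is then orientable
  of rank $n+1$ on $U$. Removing the free summands $S^p$ and $S^{q+1}$
  in \eqref{eq:split} leaves modules that are orientable on $U$ of
  ranks $n+1-p = c$ and $m-2-q = d$.
\end{proof}

The parity statement in the next lemma is a version of the result of
Herzog and K\"uhl \cite{HK} mentioned in the introduction. We give a
direct proof, which requires nothing of $S$ or of the characteristic.

\begin{lem}
  \label{lem:rank}
  Let $(\varphi,\psi)$ be a reduced matrix factorization of $x$ of
  size $s \ge 1$. If $L = \Coker\varphi$ is orientable of rank $\rho$
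  on $U$, then $\rho \ge 2$ holds, and if $\rho = 2$, then $s$ is
  even.
\end{lem}

\begin{proof}[\bf Proof]
  As $\mfI$ has grade $3$, the local cohomology $\HH^i_\mfI(Q)$
  vanishes for $i \le 2$. Both $S$ and $L$ have free resolutions of
  length $1$ over $Q$, so $\HH^i_\mfI(S)$ and $\HH^i_\mfI(L)$ vanish
  for $i \le 1$. With $\calL$ the sheaf that $L$ defines on $U$, this
  means that restriction identifies
  \begin{equation}
    \label{eq:sections}
    S = \Gamma(U,\calO_U) \qquad\text{and}\qquad L = \Gamma(U,\calL)\:.
  \end{equation}

  The images $u_1,\ldots,u_s$ of the basis vectors generate $L$
  minimally, because $\varphi$ has entries in $\mfM$. In particular,
  $L$ is nonzero, so $\rho \ne 0$ by \eqref{eq:sections}. If
  $\rho = 1$, then one has $\calL \cong \calO_U$ and hence
  $L \cong S$. In that case $s=1$ and
  $(\varphi) = (x) = (\varphi\psi)$ hold, so $\psi$ is a unit, which
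  it is not. Thus $\rho \ge 2$.

  Assume that $\rho = 2$. An isomorphism
  $\bigwedge^2\calL \cong \calO_U$ is a perfect alternating pairing on
  $\calL$. By \eqref{eq:sections} it yields an alternating pairing
  $\langle\,\cdot\,,\cdot\,\rangle\colon L \times L \to S$. Every
  linear form $L \to S$ equals $\langle u,\cdot\,\rangle$ for some
  $u \in L$: its restriction to $U$ is given by pairing with a section
  of $\calL$, and \eqref{eq:sections} applies. Lift the matrix
  $(\langle u_i,u_j\rangle)$ to an alternating $s \times s$ matrix
  $\theta$ over $Q$.

  Write $\row(-)$ for the submodule of $Q^s$ spanned by the rows of a
  matrix. Let $W$ be the module of row vectors $w \in Q^s$ whose
  residues modulo $x$ define linear forms on $L$; that is,
  $w\varphi = xw'$ for some $w' \in Q^s$. This equation is equivalent
  to $w = w'\psi$. Together with the previous paragraph this gives
  \begin{equation*}
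    \row(\psi) \:=\: W \:=\: \row(\theta) + xQ^s\:.
  \end{equation*}
  As $\varphi$ has entries in $\mfM$, one has
  $xQ^s = \row(\varphi\psi) \subseteq \mfM W$. Nakayama's lemma now
  yields $\row(\theta) = W \supseteq xQ^s$, so $\det\theta$ divides
  $x^s$ and is nonzero. An alternating matrix of odd size has
  determinant $0$, so $s$ is even.
\end{proof}

\begin{proof}[\bf Proof of \ref{thm:cd}]
  Take $(\varphi,\psi)$ from Lemma \ref{lem:construct}. If its size
  $c+d$ is $0$, then $c=d=0$. Otherwise, apply Lemma \ref{lem:rank} to
  $(\varphi,\psi)$ and to $(\psi,\varphi)$: both $c$ and $d$ are at
  least $2$, and if one of them equals $2$, then $c+d$ is even.
\end{proof}

\begin{proof}[\bf Proof of \ref{thm:A}]
  The inequalities $p \le m-1$ and $q \le n$ are built into
  \eqref{eq:H}. Apply Theorem \ref{thm:cd} to $\e = \e_{p+1}$; by
  \eqref{eq:H} one has $c = n+1-p$ and $d = m-2-q$. Condition $(i)$
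  says $c=0$, and $(ii)$ says $d=0$. Since
  \begin{equation*}
    c + d \:=\: (m-1-p) + (n-q)
  \end{equation*}
  with both summands on the right nonnegative, $(iii)$ says
  $c+d=0$. By \ref{thm:cd} these three conditions are equivalent. If
  they fail, then one has $c \ge 2$ and $d \ge 2$, which is to say
  $p \le n-1$ and $q \le m-4$. Finally, $p = n-1$ means $c=2$, so $d$
  is even and $q \equiv m-4 \pmod 2$; and $q = m-4$ means $d=2$, so
  $c$ is even and $p \equiv n-1 \pmod 2$.
\end{proof}

\section{Remarks on realizability}
\label{sec:real}

\begin{ipg}[Class H]
  The proof just given shows that the conclusions of Theorem
  \ref{thm:A} hold for every grade $3$ perfect ideal of class
  $\clH{p,q}$ in a noetherian local ring, whereas
  \cite[Secs.~5--6]{CVW} assume the ring to be regular. For $m \ge 5$
  and $n \ge 3$, Hardesty \cite[Sec.~5]{H} realizes every class with
  $p=n-1$ or $q=m-4$ that the theorem allows.
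\end{ipg}

\begin{ipg}[Classes B, G, and T]
  In the multiplication tables for these classes, as listed in
  \cite[2.1]{CVW}, the pair $(\rank_k\e_1\A_1,\, \rank_k\e_1\A_2)$ is
  $(1,1)$, $(0,1)$, and $(2,0)$, respectively. In each case $(c,d)$ is
  different from $(0,0)$, so Theorem \ref{thm:cd} gives:
  \begin{itemize}
  \item In class $\mathbf{B}$ one has $m \ge 5$ and $n \ge 2$, and $m$
    is odd if $n=2$.
  \item In class $\mathbf{G}(r)$ one has $m \ge 5$, and $m$ is odd if
    $n=1$.
  \item In class $\mathbf{T}$ one has $m \ge 4$ and $n \ge 3$, and $n$
    is odd if $m=4$.
  \end{itemize}
  These parity conditions are known from work of Brown \cite{Br},
  Watanabe \cite{Wa}, and Avramov \cite{A81}, respectively. Further
  restrictions for $m \le 5$ or $n \le 3$, which we neither use nor
  reprove, can be found in \cite[Sec.~4]{CVW}.
\end{ipg}

\end{document}
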